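\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\sg}{\mathsf g}
\newcommand{\sk}{\mathsf k}
\newcommand{\sM}{\mathsf M}
\newcommand{\sP}{\mathsf P}
\newcommand{\cc}{\mathsf c}
\newcommand{\de}{\mathrm d}
\newcommand{\Ein}{\E_{\rm in}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\df}{df}
\DeclareMathOperator{\Err}{Err}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator*{\argmin}{argmin}

\title{Dimension-free prediction laws for convex learning\\ with non-Gaussian features}
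\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sharp dimension-free risk formulas are known for estimators that are linear in the labels, such as ridge regression and spectral filters. They do not cover logistic regression, support vector machines or robust regression. For these methods, the usual replacement of the features by Gaussian ones can give the wrong answer.

We determine the test and training predictions of ridge-penalized empirical risk minimization with a convex Lipschitz loss. The features lie in a Hilbert space and need neither independent coordinates nor concentration of quadratic forms. The labels follow no model. At a typical test point the prediction is approximately Gaussian, with a mean and variance given by a population fixed-point system. The error is controlled by one population number, the fourth moment of the equivalent kernel between two independent inputs.

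Our first theorem covers every convex Lipschitz loss when the covariance is bounded relative to the penalty. Our second removes this bound for curved losses. It gives the predictions of kernel logistic regression at the bulk scale of a power-law spectrum, and for dot-product kernels on the sphere in every polynomial regime. The proof combines a Stein identity for the minimizer with a Gaussian coupling that makes the fixed-point system globally stable.
\end{abstract}

\section{Introduction}
Kernel methods, random features and linear classifiers on pretrained representations all fit a linear predictor in a feature space. Given i.i.d.\ pairs $(x_i,y_i)$ with $x_i$ in a Hilbert space $\cH$, they compute
\begin{equation}\label{eq:erm}
\hat\beta=\argmin_{\beta\in\cH}\Big\{\frac1n\sum_{i=1}^n\ell(y_i,x_i^*\beta)+\frac\lambda2\|\beta\|^2\Big\},\qquad \hat f(x)=x^*\hat\beta .
\end{equation}
When the effective dimension is comparable to $n$, the estimator does not concentrate around its population counterpart. Its performance then requires a high-dimensional description.

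For the square loss, such a description exists without any relation between $n$ and $\dim\cH$~\cite{CM,MS}. Cheng~\cite{Cheng} extended it to analytic spectral filters. These results use two properties: the estimator is linear in the labels, and quadratic forms in the features concentrate. For other losses, the standard approach is to solve a model with Gaussian features and then prove that the answer transfers. The transfer has been proved for particular feature maps, and it is false for others~\cite{ML,Wen}.

We work directly with the law of $(x,y)$ and study two problems.
\begin{enumerate}
\item \emph{Test predictions.} What is the joint law of $(x,y,\hat f(x))$ at a new observation? It determines the test loss, the classification error and calibration.
\item \emph{Training predictions.} What is the empirical law of $(x_i,y_i,\hat f(x_i))$? It determines the training loss and the distribution of margins.
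\end{enumerate}

\subsection{Our contributions}
\begin{enumerate}
\item \emph{A deterministic equivalent for convex losses.} Theorem~\ref{thm:main} solves both problems, with a nonasymptotic error bound, for every convex Lipschitz loss when $\|\Sigma\|/\lambda$ is bounded. Here $\Sigma=\E[xx^*]$. The remaining conditions on the features involve only one or two independent observations. The dependence of $y$ on $x$ is unrestricted.
\item \emph{The bulk scale of a decaying spectrum.} Theorem~\ref{thm:bulk} removes the bound on $\|\Sigma\|/\lambda$ for losses with positive curvature, including the logistic loss on nonseparable data. Section~\ref{sec:apps} applies the theorems to power and critical spectra, dot-product kernels and deep feature maps. It also shows which parts of the Gaussian-feature formulas survive.
\item \emph{Technical core: a Stein identity and a Gaussian coupling.} Section~\ref{sec:core} shows that the mean and fluctuations of $\hat\beta$ approximately solve the population system. We then couple any two approximate solutions so that convexity of the loss forces them to be close. This gives uniqueness and polynomial stability, although the unknowns are operators.
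\end{enumerate}

\subsection{Related work}
\begin{description}
\item[Dimension-free deterministic equivalents.] Our starting point is~\cite{Cheng}, which builds on~\cite{CM}. Misiakiewicz and Saeed~\cite{MS} weaken the concentration assumptions for kernel ridge regression. For dot-product kernels, its polynomial regimes are analyzed in~\cite{Xiao}. Local laws under quadratic-form concentration are proved in~\cite{FMPW,MM}. All these works concern resolvents or linear estimators. Kunisky~\cite{Kun} derives a spectral law for random subframes from a pairwise incoherence condition, which is related in spirit to ours.

\item[Exact asymptotics and universality.] Convex estimators with Gaussian or independent coordinates are well understood in proportional dimension~\cite{EK13,EK18,DM,TAH,SC}. General Gaussian covariances are treated in~\cite{Lou}. Hu and Lu~\cite{HL} and Montanari and Saeed~\cite{MoS} transfer such formulas to features whose relevant one-dimensional projections are asymptotically Gaussian. We make no assumption of this kind.

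\item[Beyond Gaussian equivalence.] The closest rigorous results treat specific non-Gaussian models. Mai and Liao~\cite{ML} study linear factor mixtures. Wen et al.~\cite{Wen} prove a conditionally Gaussian equivalent for random features under quadratic scaling. A related description, a non-Gaussian mean plus Gaussian noise, is derived in~\cite{Yaa} through a heuristic extension of the Gaussian min-max theorem. Equations with input-dependent order parameters go back to the replica calculations of Malzahn and Opper~\cite{MO}. Replica predictions for kernel classifiers include~\cite{DOS,Cui}. To our knowledge, no previous proof covers nonquadratic losses for a general feature distribution, or for dot-product kernels in all polynomial regimes.

\item[Methods.] Our leave-one-out expansion follows El Karoui et al.~\cite{EK13,EK18}. The normal approximation follows the second-order Poincar\'e method~\cite{Cha,LPS}. The coupling is motivated by the two-time covariances in convergence proofs for message passing~\cite{DM}. The proof of Theorem~\ref{thm:bulk} uses the small-ball method~\cite{Men}.
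\end{description}

\paragraph{Notation.} We write $x^*u$ for the inner product. For operators, $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$ are the operator, Frobenius and trace norms. A contraction is an operator of norm at most one. We put $\|u\|_\Sigma^2=u^*\Sigma u$ and $t_\pm=\max(\pm t,0)$, and $W_1$ is the Wasserstein distance. Primes on a loss or test function denote derivatives in the last argument. The constants $C,c>0$ are absolute and may change between occurrences. We assume $n\ge3$.

\section{Model and main results}\label{sec:main}
\subsection{Model setup}
Let $\cH$ be a real separable Hilbert space. The observation $w=(x,y)$ has law $P$, with $\E\|x\|^2<\infty$. The features need not be centered. For $\lambda>0$ and an independent copy $x'$ of $x$, define
\[
\sk(x,x')=\frac1n\,x^*(\Sigma+\lambda I)^{-1}x',\qquad \df(\lambda)=\Tr\Sigma(\Sigma+\lambda I)^{-1},\qquad
\varepsilon=\frac1n+n\,\E[\sk(x,x')^4].
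\]
The equivalent kernel $\sk(x,x')$ measures the influence of a training point $x'$ on the prediction at $x$. The total squared influence is $n\E\sk(x,x')^2\le\df(\lambda)/n$. The parameter $\varepsilon$ is small when no single training point has a large influence. For Gaussian features with $\df(\lambda)=O(n)$, it is of order $1/n$.

\begin{assumption}[Leverage and loss]\label{a:basic}
For some $B\ge2$, we have $\sk(x,x)\le B$ almost surely. The loss is measurable, and $t\mapsto\ell(y,t)$ is convex and $B$-Lipschitz for every $y$.
\end{assumption}
We call a convex loss \emph{smooth} if its first four derivatives in $t$ are continuous and bounded by $B$.

\paragraph{The population system.} For a smooth loss and $q\ge0$, let $\sg(y,h,q)$ be the unique solution $g$ of $g=\ell'(y,h-qg)$. Thus $h-q\,\sg(y,h,q)$ is the proximal map of $q\ell(y,\cdot)$ at $h$. The unknowns are a vector $b\in\cH$ and two positive semidefinite operators $Q,V$. With $Z\sim N(0,1)$ independent of $w$, set
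\begin{equation}\label{eq:ht}
q(x)=\tfrac1n x^*Qx,\qquad h=x^*b+\sqrt{x^*Vx}\,Z,\qquad g=\sg(y,h,q(x)),\qquad t=h-q(x)g .
\end{equation}
The equations are
\begin{equation}\label{eq:sys}
\lambda b=-\E[gx],\qquad Q=\big(\lambda I+\E[\partial_h\sg(y,h,q(x))\,xx^*]\big)^{-1},\qquad V=\tfrac1n\,Q\,\E[g^2xx^*]\,Q .
\end{equation}
All expectations are under the actual law of $(x,y)$. The variable $h$ will describe a test prediction, and $t$ a training prediction.

\begin{proposition}[Well-posedness]\label{p:well}
For a smooth loss, the system~\eqref{eq:sys} has a solution. All solutions have the same $b$, the same $V$ and the same law of $(w,h,t)$.

For a convex Lipschitz loss, let $\ell_\tau$ be its convolution in $t$ with a smooth probability density supported on $[-\tau,\tau]$. As $\tau\to0$, the corresponding $b$ and $V$ converge, and the conditional laws of $h$ and $t$ given $w$ converge in mean $W_1$ distance.
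\end{proposition}
For a nonsmooth loss, these limits define the deterministic equivalent.

\subsection{Main result I: Prediction laws for Lipschitz losses}
A \emph{test function} is a measurable $\varphi(w,t)$ that is $1$-Lipschitz in $t$ and has $\varphi(w,0)=0$. No regularity in $w$ is required. With $w$ independent of the training data, put
\[
\Err(\varphi)=\Big|\E\big[\varphi(w,\hat f(x))\mid w_1,\dots,w_n\big]-\E\varphi(w,h)\Big|
+\Big|\frac1n\sum_{i=1}^n\varphi(w_i,\hat f(x_i))-\E\varphi(w,t)\Big| .
\]

\begin{theorem}[Deterministic equivalents of the predictions]\label{thm:main}
Suppose Assumption~\ref{a:basic} holds and $\|\Sigma\|\le B\lambda$. Then every test function satisfies
\[
\E\Err(\varphi)\le C(B\log n)^C\varepsilon^c .
\]
Moreover, the prediction at a typical input is Gaussian over the draw of the training sample:
\[
\E_x\,W_1\Big(\Law(\hat f(x)\mid x),\,N(x^*b,\,x^*Vx)\Big)\le C(B\log n)^C\varepsilon^c .
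\]
\end{theorem}
The proof is in Appendix~\ref{app:main}. The theorem covers the hinge, logistic, Huber and quantile losses. Taking $\varphi=(\ell(y,t)-\ell(y,0))/B$ gives the test and training losses. For binary labels, two ramp functions of width $\tau$ show that the classification error is $\P(yh\le0)$, up to $\P(|h|\le\tau)$ plus $C/\tau$ times the bound above.

\begin{remark}[The role of $\varepsilon$]
The dependence on $\varepsilon$ cannot be dropped. Let $x$ be uniform on $n$ orthonormal vectors, let $y$ be an independent random sign, and use the logistic loss with $\lambda=1/n$. The other hypotheses hold with a fixed $B$, but $\varepsilon\ge1/16$. The prediction depends only on the training points equal to $x$. Its limit law is discrete and nondegenerate, hence not Gaussian.
\end{remark}

\subsection{Main result II: The bulk scale of a decaying spectrum}
For a fixed kernel, the bulk scale has $\lambda\to0$ and $\|\Sigma\|/\lambda\to\infty$. The penalty no longer controls the leading eigendirections, so the loss must do so.

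\begin{assumption}[Stability of the leading directions]\label{a:stab}
The loss is smooth and $\ell(y,0)\le B$. For some $a\ge1$, let $\cH_a$ be the span of the eigenvectors of $\Sigma$ with eigenvalue above $a\lambda$. The following conditions hold.
\begin{enumerate}
\item[(i)] (Curvature.) $\gamma(R):=\inf_{y,\,|t|\le R}\ell''(y,t)>0$ for every $R$.
\item[(ii)] (Moments.) $\df(a\lambda)\le10^{-6}B^{-4}n$, and $\E(x^*u)^4\le B\|u\|_\Sigma^4$ for $u\in\cH_a$.
\item[(iii)] (Nonseparability.) There is a function $\rho(y,t)=\rho_+(y)t_++\rho_-(y)t_-$ with $0\le\rho_\pm\le B$ such that $\ell\ge\rho-B$, and $\E\rho(y,x^*u)\ge\|u\|_\Sigma/B$ for $u\in\cH_a$.
\end{enumerate}
\end{assumption}
For the logistic loss, take $\rho(y,t)=(-yt)_+$. Suppose the moment bound in (ii) holds with constant $H$. By the Paley--Zygmund inequality, (iii) then holds with $B\ge12H/\kappa$ whenever $\P(y=1\mid x)\in[\kappa,1-\kappa]$ outside a set of probability $1/(8H)$. We refer to this as \emph{noisy labels}.

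\begin{theorem}[Deterministic equivalents at the bulk scale]\label{thm:bulk}
Under Assumptions~\ref{a:basic} and~\ref{a:stab}, every test function satisfies
\[
\E\big[1\wedge\Err(\varphi)\big]\le K(\log n)^C\varepsilon^c,
\]
where $K$ depends only on $B$, $a$ and the function $\gamma$.
\end{theorem}
The constant does not depend on $\lambda$, $\|\Sigma\|$ or $\dim\cH$. The proof is in Appendix~\ref{app:bulk}.

\section{Applications}\label{sec:apps}
The two propositions in this section are proved in Appendix~\ref{app:apps}.

\subsection{Kernels and feature maps}
Moments of linear forms suffice to bound $\varepsilon$, and they are needed only on the upper part of the spectrum.

\begin{proposition}[A criterion for small $\varepsilon$]\label{p:crit}
Let $\sk(x,x)\le B$ and $\omega\ge0$. Suppose $\E(x^*u)^4\le H\,(u^*(\Sigma+\lambda I)u)^2$ on the span of the eigenvectors with eigenvalue above $\omega\lambda$. Then $\varepsilon\le(1+8HB^2)/n+8\omega B^3$. If $\omega\le a$, the moment bound in Assumption~\ref{a:stab}.(ii) holds with constant $4H$.
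\end{proposition}

\paragraph{Power and critical decay.} Let $x=\Sigma^{1/2}z$, where $z$ has independent, standardized and uniformly bounded coordinates. Take either spectrum studied in~\cite{Cheng}, namely $\sigma_j=j^{-1-\alpha}$ or $\sigma_j=j^{-1}(1+\log j)^{-1-\alpha}$ with $\alpha>0$. Let $\lambda$ be at or above the bulk scale $n^{-1}\sum_{j>n}\sigma_j$.

Then $\df(\lambda)\le2n$, so the leverage is bounded. Proposition~\ref{p:crit} with $\omega=0$ gives $\varepsilon=O(1/n)$. The inequality $\df(a\lambda)\le m+\sum_{j>m}\sigma_j/(a\lambda)$, with $m$ a small multiple of $n$, verifies Assumption~\ref{a:stab}.(ii) for a large fixed $a$. Theorem~\ref{thm:bulk} therefore applies to logistic regression with arbitrary noisy labels.

\paragraph{Dot-product kernels in every polynomial regime.} Let $x$ be the feature vector of a positive definite dot-product kernel with bounded diagonal, with inputs uniform on the sphere in $\mathbb R^d$. Let $n\le d^p$ for a fixed integer $p$, and let $n\lambda$ be bounded below.

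Both $\sk(x,x)$ and $a\df(a\lambda)/n$ are then $O(1)$. The eigenspaces of degree above $p$ have dimension $\Omega_p(d^{p+1})$, so their eigenvalues are $O(\lambda/d)$. Polynomials $F$ of degree at most $p$ satisfy $\E F^4\le9^p(\E F^2)^2$ by hypercontractivity~\cite{Beck}. Hence $\varepsilon=O(1/d+1/n)$. Theorem~\ref{thm:bulk} gives the test and training laws of kernel logistic regression with arbitrary noisy labels as $n,d\to\infty$.

The same conclusion holds for a polynomial kernel of fixed degree with bounded diagonal under any log-concave input law. Here the $L^4$ and $L^2$ norms of polynomials are comparable by~\cite{CW}, so we can take $\omega=0$.

\paragraph{Deep feature maps.} Let $x=\Phi(\xi)$, where $\Phi$ is $1$-Lipschitz, $\|\Phi\|^2=O(n)$, and $\xi$ satisfies a Poincar\'e inequality with constant one. The map may be a random or pretrained network of any depth, fixed independently of the sample. Let $\lambda$ be bounded below.

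Applying the Poincar\'e inequality to $F=u^*(x-\E x)$ and to $F^2$ gives $\E F^4\le5\|u\|^4$. Thus Proposition~\ref{p:crit} holds with $\omega=0$ and $H=8+40\lambda^{-2}$, and $\varepsilon=O(1/n)$. If $\|\E x\|=O(1)$, Theorem~\ref{thm:main} applies to every convex Lipschitz loss and every label distribution. Without this condition, Theorem~\ref{thm:bulk} applies to logistic regression with noisy labels.

\subsection{Comparison with Gaussian features}
When quadratic forms concentrate, the two operator equations become scalar. Put $\tilde x=n^{-1/2}(\Sigma+\lambda I)^{-1/2}x$ and
\[
\zeta_0=\sup_{\|U\|\le1}\E\big|\tilde x^*U\tilde x-\E\,\tilde x^*U\tilde x\big| .
\]
With $h=x^*b+\sqrt vZ$, $g=\sg(y,h,q)$ and $\chi=\E\,\partial_h\sg(y,h,q)$, consider
\begin{equation}\label{eq:scalar}
\lambda b=-\E[gx],\qquad q=\frac1n\Tr\Sigma(\lambda I+\chi\Sigma)^{-1},\qquad v=\frac{\E g^2}n\Tr\Sigma^2(\lambda I+\chi\Sigma)^{-2}.
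\end{equation}

\begin{proposition}[Scalar reduction]\label{p:scalar}
Under the hypotheses of Theorem~\ref{thm:main} with a smooth loss, the system~\eqref{eq:scalar} has a solution. The first bound of that theorem holds for any such solution, with $t=h-qg$ and an additional error $B^C\zeta_0^{1/4}$.
\end{proposition}

This separates two ways in which Gaussian equivalence can fail. If quadratic forms do not concentrate, the variance $x^*Vx$ and the correction $q(x)$ can depend on the input. If they do concentrate, the equations for $q$ and $v$ take their Gaussian form. Even then, $b$ solves an equation under the true law of $(x,y)$, and the pair $(y,x^*b)$ need not behave as it does for Gaussian features.

For the square loss, a formal substitution gives $\chi=1/(1+q)$. Then $\lambda/\chi$ is the effective regularization of~\cite{CM,Cheng}.

\section{The Stein identity and the Gaussian coupling}\label{sec:core}
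From now on we replace $x$ by $x/\sqrt{n\lambda}$ and $\beta$ by $\sqrt{n\lambda}\,\beta$, and $\Sigma$ denotes the new second moment. The objective becomes $\sum_i\ell(y_i,x_i^*\beta)+\frac12\|\beta\|^2$, and $\sk(x,x')=x^*(I+n\Sigma)^{-1}x'$. Put $\nu=nP$. The lemmas in this section are proved in Appendix~\ref{app:core}.

\subsection{Poisson sampling and the Stein identity}\label{sec:stein}
In this subsection we assume
\begin{equation}\label{eq:N}
\|x\|^2\le B,\qquad n\|\Sigma\|\le B,\qquad \ell\text{ is smooth},
\end{equation}
and set $\epsilon=1/n+n\E(x^*x')^4$. Note that $\epsilon\le2B^4$.

Let $S$ be a Poisson sample with intensity $\nu$, and let $\nu_S$ be its counting measure. Write $\beta_S$ for the minimizer on $S$, and define
\[
Q_S=\Big(I+\int\ell''(y,x^*\beta_S)\,xx^*\de\nu_S\Big)^{-1},\qquad \sM=B+\frac{|S|}n+\Big\|\int xx^*\de\nu_S\Big\| .
\]
We write $Y\lesssim Y'$ if $|Y|\le\sM^CY'$ pointwise. A random variable is \emph{small} if $\E|Y|\le C(B\log n)^C\epsilon^c$. Each fixed moment of $\sM$ is at most a power of $B\log n$ (Appendix~\ref{app:tech}). By H\"older's inequality, if $Y$ is small and $Y\lesssim1$, then $\sM^C|Y|^\alpha$ is small for every fixed $\alpha>0$. We use this rule without further comment.

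Let $w=(x,y)$ be independent of $S$. Put $\Delta=\beta_{S+w}-\beta_S$ and $q_S=x^*Q_Sx$. Let $g^+$ and $d^+$ be the values of $\ell'$ and $\ell''$ at $(y,x^*\beta_{S+w})$. Finally, let
\[
\eta=\Big(\int(x'^*Q_Sx)^4\,\de(\nu+\nu_S)(w')\Big)^{1/4}.
\]

\begin{lemma}[Adding one observation]\label{l:add}
The variable $\eta$ is small, $\eta\lesssim1$ and $\|\Delta\|\le B^{3/2}$. Moreover,
\[
\|\Delta+g^+Q_Sx\|+|g^+-\sg(y,x^*\beta_S,q_S)|+\big\|d^+Q_{S+w}x-\partial_h\sg(y,x^*\beta_S,q_S)\,Q_Sx\big\|\lesssim\eta .
\]
\end{lemma}
The dependence of $Q_S$ on the sample causes no difficulty here. Lemma~\ref{l:four} bounds $\eta$ in the same way for every contraction.

Set $\bar\beta=\E\beta_S$, $\bar Q=\E Q_S$, $\bar q(x)=x^*\bar Qx$ and $g_S(w)=\sg(y,x^*\beta_S,\bar q(x))$. For $r\in[0,1]$, write $S=S_0+S_1$ and $S'=S_0+S_2$. Here $S_0,S_1,S_2$ are independent Poisson samples with intensities $r\nu$, $(1-r)\nu$ and $(1-r)\nu$. When both $S$ and $S'$ occur, $\sM$ and $\eta$ denote the sums of their two versions. Define
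\[
T_r=Q_S\Big(\int g_Sg_{S'}\,xx^*\de\nu\Big)Q_{S'},\qquad \bar V=\int_0^1\E T_r\,\de r .
\]
We have $\|\bar V\|\le B^3$. Conditioning on $S_0$ shows that $\bar V\succeq0$.

\begin{lemma}[Self-averaging]\label{l:self}
The variances $\Var(x^*Q_SUx\mid x)$ and $\Var(x^*T_rUx\mid x)$ are small, uniformly in $r$ and in deterministic contractions $U$.
\end{lemma}

\begin{lemma}[Stein identity]\label{l:stein}
For each deterministic contraction $U$ there is a function $\zeta_U(x)$, small uniformly in $U$, such that
\[
\Big|\Cov\big(\psi(x^*\beta_S),\,x^*U\beta_S\mid x\big)-\E[\psi'(x^*\beta_S)\mid x]\;x^*U\bar Vx\Big|\le\zeta_U(x)
\]
for all $\psi$ with $|\psi'|,|\psi''|\le1$. In addition, $n^{-1}\|\Cov(\beta_S)-\bar V\|_1$ is small, and so is
\[
W_1\big(\Law(x^*\beta_S\mid x),\,N(x^*\bar\beta,x^*\bar Vx)\big).
\]
\end{lemma}

\subsection{Approximate solutions and their stability}
A \emph{profile} is a triple $(f,q,v)$ of measurable functions of $x$, with $q,v\ge0$. It defines $h=f+\sqrt vZ$, $g=\sg(y,h,q)$ and $t=h-qg$. Put $\chi(w)=\E[\partial_h\sg(y,h,q)\mid w]$ and $s(w)=\E[g^2\mid w]$. For a penalty $\frac12\beta^*\sP\beta$ with $\sP\succeq I$ bounded, set
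\[
b=-n\sP^{-1}\E[gx],\quad \Lambda=\int\chi\,xx^*\de\nu,\quad A=\int s\,xx^*\de\nu,\quad Q=(\sP+\Lambda)^{-1},\quad V=QAQ .
\]
The \emph{image} of the profile is $(f',q',v')=(x^*b,x^*Qx,x^*Vx)$. Its \emph{defect} is
\[
\E\big[\,|f-f'|+|q-q'|+|\sqrt v-\sqrt{v'}|\,\big].
\]
Unless stated otherwise, $\sP=I$. Profiles with zero defect are then exactly the solutions of~\eqref{eq:sys} in the new units.

\begin{lemma}[Approximate solution]\label{l:approx}
Under~\eqref{eq:N}, the profile $(x^*\bar\beta,\bar q(x),x^*\bar Vx)$ has small defect.
\end{lemma}

The next lemma does not need~\eqref{eq:N}. For two profiles, it reproduces the stationarity identity that two minimizers would satisfy on a common sample.

\begin{lemma}[Gaussian coupling]\label{l:couple}
Take two profiles, indexed by $j=1,2$, each with its own smooth loss and penalty $\sP_j$. There is a jointly Gaussian pair $(\theta_1,\theta_2)$ in $\cH^2$, independent of $w$, and a joint realization of $Z_1,Z_2$ with the following properties. Given $w$, the pair $(Z_1,Z_2)$ is Gaussian with standard marginals and correlations $\varrho_{jk}(w)$. With $p_j=g_jQ_jx$,
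\begin{equation}\label{eq:couple}
x^*\theta_j=f_j'+\sqrt{v_j'}\,Z_j,\qquad \E\theta_j=b_j,\qquad \Cov(\theta_j,\theta_k)=n\,\E[p_jp_k^*].
\end{equation}
Moreover, $t_k':=x^*(\theta_k-p_k)$ satisfies
\begin{equation}\label{eq:pair}
\E[g_jt_k']=-\frac1n\E[\theta_j^*\sP_j\theta_k]+\E\Big[\chi_j\varrho_{jk}\sqrt{v_k'}\,\big(\sqrt{v_j}-\sqrt{v_j'}\big)\Big].
\end{equation}
\end{lemma}

\begin{lemma}[Stability]\label{l:stable}
Couple two profiles with $\sP_1=\sP_2=I$, with defects $\zeta$ and $0$, and with $|\ell_1-\ell_2|\le\delta$. Put $\mathcal D=n^{-1}\E\|\theta_1-\theta_2\|^2$. If $\zeta=0$, then $\mathcal D\le2\delta$. If~\eqref{eq:N} holds for both losses, then $\mathcal D\le2\delta+B^C\zeta$. In either case,
\[
\E|h_1-h_2|+\E|t_1-t_2|\le3\sqrt{\max(n\|\Sigma\|,\E\|x\|^2)\,\mathcal D}+2B\zeta .
\]
\end{lemma}

\section{Discussion}
We close with the limits of these results and the questions they leave open.
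\begin{description}
\item[Rates.] We have not optimized the exponent $c$. The errors are additive, so they do not resolve excess risks smaller than a power of $\varepsilon$. For linear estimators with concentrated features, the rates in~\cite{Cheng,MS} are sharper.
\item[Other losses and penalties.] The square loss is not Lipschitz and is not covered. The hinge loss is covered by Theorem~\ref{thm:main} but not by Theorem~\ref{thm:bulk}. The maximum-margin limit and nonquadratic penalties also remain open in this generality.
\item[Learned representations.] Our feature map is fixed before the sample is drawn. Training it on the same sample removes the convexity on which Lemma~\ref{l:stable} rests.
\end{description}

\appendix
\section{Technical lemmas}\label{app:tech}
\begin{lemma}[Fourth moments]\label{l:four}
For a finite measure $\pi$ with bounded support in $\cH$, put $\mathcal E(\pi)=\iint(x^*x')^4\de\pi\,\de\pi$. Then every bounded operator $U$ satisfies
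\[
\iint(x^*Ux')^4\,\pi(\de x)\,\pi'(\de x')\le\|U\|^4\sqrt{\mathcal E(\pi)\,\mathcal E(\pi')}.
\]
\end{lemma}
\begin{proof}
Let $\Theta_\pi=\int(x\otimes x)(x\otimes x)^*\de\pi$, so that $\|\Theta_\pi\|_F^2=\mathcal E(\pi)$. The left side equals $\Tr[\Theta_\pi(U\otimes U)\Theta_{\pi'}(U\otimes U)^*]$. Apply Cauchy--Schwarz.
\end{proof}

\paragraph{Elementary bounds.} Assume~\eqref{eq:N} and let $\pi\in\{\nu,\nu_S\}$. For a unit vector $u$, we have $\int(x^*u)^2\de\pi\le\sM$ and $\int(x^*u)^4\de\pi\le\sM^2$. Hence, for every function $\phi$,
\begin{equation}\label{eq:elem}
\Big\|\int\phi\,x\,\de\pi\Big\|+\Big\|\int\phi\,xx^*\de\pi\Big\|_F\lesssim\|\phi\|_{L^2(\pi)},\qquad
\Big\|\int\phi\,xx^*\de\pi\Big\|\lesssim\|\phi\|_{L^4(\pi)} .
\end{equation}
The Frobenius bound is Schur's test for the kernel $(x^*x')^2$. The last bound is H\"older's inequality with exponents $(4,4,2)$.

For a new feature $x$ and an operator $Y$ independent of it, $\|\Sigma\|\le B/n$ gives
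\begin{equation}\label{eq:fresh}
\E_x\|Yx\|^2\le\frac Bn\|Y\|_F^2,\qquad \E_x|x^*Yx|\le\frac Bn\|Y\|_1 .
\end{equation}
Since $\mathcal E(\pi)\lesssim n$ and $\mathcal E(P)\le\epsilon/n$, Lemma~\ref{l:four} also gives
\begin{equation}\label{eq:deloc}
\E_x\int(x^*Yx')^4\,\pi(\de w')\lesssim\|Y\|^4\sqrt\epsilon .
\end{equation}
The operator $Y$ may depend on the sample.

\paragraph{Moments of $\sM$.} We use Rudelson's inequality in a Hilbert space~\cite{Oli}. If $x_1,\dots,x_N$ are i.i.d.\ with $\|x_i\|^2\le B$, then $\|\sum_ix_ix_i^*\|$ has $L^p$ norm at most $C_p(N\|\Sigma\|+B\log(N+2))$. Conditioning on $|S|$ gives $\|\sM\|_{L^p}\le C_pB\log n$.

\paragraph{Poisson identities.} Write $D_wF(S)=F(S+w)-F(S)$. For integrable $H$ and square-integrable $F,G$ with square-integrable increments, we use the Mecke formula, the Poincar\'e inequality and the covariance identity~\cite[Chapters 4, 18 and 20]{LP}:
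\begin{gather}
\E\int H(w,S)\,\nu_S(\de w)=\int\E H(w,S+w)\,\nu(\de w),\qquad \Var F\le\E\int(D_wF)^2\,\nu(\de w),\notag\\
\Cov(F(S),G(S))=\int_0^1\E\int D_wF(S)\,D_wG(S')\,\nu(\de w)\,\de r.\label{eq:cov}
\end{gather}
Here $(S,S')$ is the pair with parameter $r$ from Section~\ref{sec:stein}.

\paragraph{The function $\sg$.} Implicit differentiation gives $\partial_h\sg=\ell''/(1+q\ell'')$, $\partial_q\sg=-\sg\,\partial_h\sg$ and $\partial_h^2\sg=\ell'''/(1+q\ell'')^3$. The derivatives of $\ell$ are evaluated at $h-q\sg$. Thus $\sg$ and $\partial_h\sg$ are bounded by $B$ and are $B^C$-Lipschitz in $(h,q)$. The map $h\mapsto h-q\sg$ is $1$-Lipschitz.

\paragraph{Compactness.} Let $\Psi$ be Bochner integrable with values in a Banach space, and let $\phi_-\le\phi_+$ be bounded functions. Then
\begin{equation}\label{eq:compact}
\Big\{\int\phi\,\Psi\,\de\nu:\ \phi_-\le\phi\le\phi_+\Big\}\quad\text{is convex and compact.}
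\end{equation}
Approximating $\Psi$ by simple functions shows total boundedness. Weak-$*$ compactness of the set of $\phi$ shows closedness. We use this with $\Psi=x$, and with $\Psi=xx^*$ in the trace norm.

\section{Proofs for Section~\ref{sec:core}}\label{app:core}
\subsection{Proof of Lemma~\ref{l:add}}
The bound $\eta\lesssim1$ follows from $\|Q_S\|\le1$, and $\eta$ is small by~\eqref{eq:deloc}.

Let $F_S$ be the objective on $S$. It is $1$-strongly convex, and $\nabla F_S(\beta_{S+w})=-g^+x$. Hence $\|\Delta\|\le B^{3/2}$. Taylor's formula gives
\[
\nabla F_S(\beta_S-g^+Q_Sx)=-g^+x+\int e(w')\,x'\,\de\nu_S,\qquad |e(w')|\le\tfrac B2\,(g^+x'^*Q_Sx)^2 .
\]
Strong convexity and~\eqref{eq:elem} now give $\|\Delta+g^+Q_Sx\|\lesssim\eta^2\lesssim\eta$. In particular, for $\pi\in\{\nu,\nu_S\}$,
\begin{equation}\label{eq:move}
\|x'^*\Delta\|_{L^2(\pi)}\lesssim1,\qquad \|x'^*\Delta\|_{L^4(\pi)}\lesssim\eta .
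\end{equation}

Put $h^+=x^*\beta_{S+w}+q_Sg^+$. Then $|h^+-x^*\beta_S|\lesssim\eta$. By the definition of $\sg$,
\[
g^+=\sg(y,h^+,q_S),\qquad \frac{d^+}{1+d^+q_S}=\partial_h\sg(y,h^+,q_S).
\]
The first identity proves the claim for $g^+$. For the last claim, define
\[
H_w=\int\big[\ell''(y',x'^*\beta_{S+w})-\ell''(y',x'^*\beta_S)\big]x'x'^*\de\nu_S,\qquad
Q^\circ=Q_S-\frac{d^+\,Q_Sxx^*Q_S}{1+d^+q_S}.
\]
By~\eqref{eq:elem} and~\eqref{eq:move}, $\|H_w\|_F\lesssim1$ and $\|H_w\|\lesssim\eta$. The Sherman--Morrison formula and the resolvent identity give
\begin{equation}\label{eq:Qplus}
Q_{S+w}=Q^\circ-Q^\circ H_wQ_{S+w}.
\end{equation}
Since $Q^\circ x=Q_Sx/(1+d^+q_S)$, the last claim follows.\qed

\subsection{Proof of Lemma~\ref{l:self}}
We show that the increments of $Q_S$ and $T_r$ are built from three kinds of terms, each contributing little to the Poincar\'e inequality. In this proof $\bar x$ is the test feature and $w$ is the added observation.

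\paragraph{Part I: Diffuse families.} Call an operator $L$ \emph{admissible} if it depends only on the samples and $\|L\|\lesssim1$. Call a family $Y_w$, which may also depend on the samples, \emph{diffuse} if
\[
\sup_{\|u\|\le1}\int(\bar x^*LY_wu)^2\,\nu(\de w)
\]
is small for every admissible $L$. This property is preserved by sums and by multiplication on either side by admissible operators. It is also preserved by scalar factors $\lesssim1$, which may depend on $w$.

For $\pi\in\{\nu,\nu_S,\nu_{S'}\}$, Cauchy--Schwarz gives
\begin{equation}\label{eq:cs}
\sup_{\|u\|\le1}\int(\bar x^*Lx')^2(x'^*u)^2\,\de\pi\lesssim\Big(\int(\bar x^*Lx')^4\,\de\pi\Big)^{1/2},
\end{equation}
and the right side is small by~\eqref{eq:deloc}. The following families are therefore diffuse.
\begin{enumerate}
\item[(a)] $Y_w=xx^*$. This is~\eqref{eq:cs} with $\pi=\nu$.
\item[(b)] $Y_w=\int\phi(w')\,(x'^*L_1x)\,x'x'^*\de\pi$, where $L_1$ is admissible and $\phi\lesssim1$ does not depend on $w$. Indeed, $\bar x^*LY_wu=p^*L_1x$ with $p=\int\phi\,(\bar x^*Lx')(x'^*u)\,x'\de\pi$. Thus $\int(\bar x^*LY_wu)^2\de\nu\lesssim\|p\|^2$. By~\eqref{eq:elem}, $\|p\|^2$ is bounded by $\sM^C$ times the left side of~\eqref{eq:cs}.
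\item[(c)] Any family with $\|Y_w\|_F\lesssim\eta$. Indeed, $\E_{\bar x}\int\|Y_w^*L^*\bar x\|^2\de\nu\lesssim\E_w\eta^2$ by~\eqref{eq:fresh}.
\end{enumerate}
Call a diffuse family \emph{flat} if also $\|Y_w\|_F\lesssim1$ and $\|Y_w\|\lesssim\eta$. Families of type (c) are flat.

\paragraph{Part II: The increments.} Let $\psi(w',t)$ have first and second derivatives $\lesssim1$. It may depend on the samples, but not on $w$. By Taylor's formula, Lemma~\ref{l:add} and~\eqref{eq:move},
\[
\delta\psi(w'):=\psi(w',x'^*\beta_{S+w})-\psi(w',x'^*\beta_S)=-g^+\psi'(w',x'^*\beta_S)\,x'^*Q_Sx+e(w'),
\]
where $\|e\|_{L^2(\pi)}\lesssim\eta$ for $\pi\in\{\nu,\nu_S\}$. Also $\|\delta\psi\|_{L^2(\pi)}\lesssim1$ and $\|\delta\psi\|_{L^4(\pi)}\lesssim\eta$. By (b), (c) and~\eqref{eq:elem}, the family $\int\delta\psi\;x'x'^*\de\pi$ is flat.

Taking $\psi=\ell''$ shows that $H_w$ is flat. Both $Q^\circ-Q_S$ and $Q_{S+w}-Q_S$ have Frobenius norm $\lesssim1$. Hence $\|Q^\circ H_wQ_{S+w}-Q_SH_wQ_S\|_F\lesssim\eta$. By~\eqref{eq:Qplus},
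\[
D_wQ_S=\alpha_w\,Q_Sxx^*Q_S+\text{(a flat family)},\qquad |\alpha_w|\le B .
\]

Next consider the middle factor $A_{S,S'}=\int g_Sg_{S'}x'x'^*\de\nu$ of $T_r$. If $w$ is added only to $S$, its increment is flat: take $\psi(w',t)=\sg(y',t,\bar q(x'))\,g_{S'}(w')$. The same holds for $S'$. If $w$ is added to both, there is one further term. Its coefficient is $D_wg_S\cdot D_wg_{S'}$, which has $L^2(\nu)$ norm $\lesssim\eta^2$. This term is of type (c).

\paragraph{Part III: Conclusion.} Expand the increment of $T_r=Q_SA_{S,S'}Q_{S'}$, and split each increment of a factor into its rank-one and flat parts. A term containing exactly one such part is diffuse. A term containing two or more, at least one of them flat, is of type (c). To see this, bound the flat part in operator norm and another part in Frobenius norm. The only remaining term has two rank-one parts. It is a multiple of $Q_Sxx^*Q_{S'}$ with coefficient $\lesssim1$, so it is diffuse by (a).

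Thus the increments of $Q_S$ and $T_r$ are diffuse. Apply the Poincar\'e inequality to $S$, or to the Poisson process $(S_0,S_1,S_2)$ on three copies of the observation space. Taking $L=I$ and $u=U\bar x/\sqrt B$ proves the lemma.\qed

\subsection{Proof of Lemma~\ref{l:stein}}
\paragraph{Part I: The identity.} By Lemma~\ref{l:self}, $q_S-\bar q(x)$ is small. Put $\xi_S=\Delta+g_S(w)Q_Sx$. Lemma~\ref{l:add} then gives
\begin{equation}\label{eq:xi}
\|\xi_S\|+|g^+-g_S(w)|\lesssim\eta+|q_S-\bar q(x)|,\qquad\text{and the left side is small.}
\end{equation}
Denote the test feature again by $\bar x$. Then
\begin{align*}
D_w\psi(\bar x^*\beta_S)&=-\psi'(\bar x^*\beta_S)\,g_S(w)\,\bar x^*Q_Sx+e_w,& |e_w|&\lesssim|\bar x^*\xi_S|+(\bar x^*Q_Sx)^2,\\
D_w(\bar x^*U\beta_{S'})&=-g_{S'}(w)\,\bar x^*UQ_{S'}x+e_w',& e_w'&=\bar x^*U\xi_{S'} .
\end{align*}
The bound on $e_w$ does not depend on $\psi$. Its squared $L^2(\nu)$ norm and that of $e_w'$ are small, by~\eqref{eq:fresh}, \eqref{eq:deloc} and~\eqref{eq:xi}. The two leading terms have $L^2(\nu)$ norm $\lesssim1$.

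Insert these expansions in~\eqref{eq:cov} and apply Cauchy--Schwarz. Up to a small error independent of $\psi$, the covariance equals
\[
\int_0^1\E\big[\psi'(\bar x^*\beta_S)\;\bar x^*T_rU^*\bar x\mid\bar x\big]\,\de r .
\]
By Lemma~\ref{l:self}, we can replace $T_r$ by its expectation. This proves the identity.

Applying~\eqref{eq:cov} to linear functionals gives $\Cov(\beta_S)=\int_0^1\E\int D_w\beta_S\,(D_w\beta_{S'})^*\de\nu\,\de r$. Consequently $\Tr\Cov(\beta_S)\le nB^3$. By~\eqref{eq:xi}, $n^{-1}\|\Cov(\beta_S)-\bar V\|_1$ is small.

\paragraph{Part II: Normal approximation.} Fix $x$ and write $F=x^*\beta_S$, $f=\E F$ and $v=x^*\bar Vx$. For a smooth function $\phi$ and $\alpha\in(0,1)$, put
\[
\psi_\alpha(u)=\E_Z\,\phi'\big(f+\sqrt\alpha(u-f)+\sqrt{(1-\alpha)v}\,Z\big).
\]
Differentiation in $\alpha$ and Gaussian integration by parts give
\[
\E\phi(F)-\E\phi(f+\sqrt vZ)=\int_0^1\big[\Cov(\psi_\alpha(F),F)-v\,\E\psi_\alpha'(F)\big]\frac{\de\alpha}{2\sqrt\alpha}.
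\]
The right side is at most $\zeta_I(x)\max(\|\phi''\|_\infty,\|\phi'''\|_\infty)$ in absolute value. Mollifying a $1$-Lipschitz function at scale $\tau\le1$ therefore bounds the Wasserstein distance by $C\tau+C\tau^{-2}\zeta_I(x)$. Average over $x$ and optimize $\tau$.\qed

\subsection{Proof of Lemma~\ref{l:approx}}
Let $g,\chi,s,b,\Lambda,A,Q,V$ be the quantities defined by the stated profile. Write $\approx$ when the difference is small, uniformly over contractions $U$. By the normal approximation in Lemma~\ref{l:stein},
\begin{equation}\label{eq:mom}
\E[g_S\mid w]\approx\E[g\mid w],\qquad \E[g_S^2\mid w]\approx s,\qquad \E[\partial_h\sg(y,x^*\beta_S,\bar q)\mid w]\approx\chi .
\end{equation}

\paragraph{Part I: The mean.} Stationarity gives $\beta_S=-\int\ell'(y,x^*\beta_S)\,x\,\de\nu_S$. By the Mecke formula, $\bar\beta=-n\E[g^+x]$. Therefore
\[
\E\big(x^*(\bar\beta-b)\big)^2\le B^2\,\E\big(\E[g^+\mid w]-\E[g\mid w]\big)^2,
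\]
which is small by~\eqref{eq:xi} and~\eqref{eq:mom}.

\paragraph{Part II: The inverse Hessian.} We have $I-Q_S=\int\ell''(y,x^*\beta_S)\,Q_Sxx^*\de\nu_S$. Apply the Mecke formula, then Lemma~\ref{l:add}, then Lemma~\ref{l:self} and~\eqref{eq:mom}:
\begin{align*}
\tfrac1n\Tr[U(I-\bar Q)]=\E[d^+x^*UQ_{S+w}x]&\approx\E\big[\partial_h\sg(y,x^*\beta_S,\bar q)\;x^*UQ_Sx\big]\\
&\approx\E[\chi\,x^*U\bar Qx]=\tfrac1n\Tr[U\bar Q\Lambda].
\end{align*}
Taking the supremum over $U$ shows that $n^{-1}\|I-\bar Q(I+\Lambda)\|_1$ is small. Multiplying on the right by $Q$ shows that $n^{-1}\|Q-\bar Q\|_1$ is small.

\paragraph{Part III: The covariance.} Stationarity and the Mecke formula give
\[
\tfrac1n\Tr[U\Cov(\beta_S)]=-\E\big[g^+x^*U(\beta_S-\bar\beta)\big]-\E\big[g^+x^*U\Delta\big].
\]
We have $\E(x^*U(\beta_S-\bar\beta))^2\le B^4$. By~\eqref{eq:xi} and Cauchy--Schwarz, we may therefore replace $g^+$ by $g_S$ in the first expectation. Apply Lemma~\ref{l:stein} conditionally on $w$, with $\psi=\sg(y,\cdot,\bar q(x))/B$, and use~\eqref{eq:mom}. This gives
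\[
\E\big[g^+x^*U(\beta_S-\bar\beta)\big]\approx\E[\chi\,x^*U\bar Vx]=\tfrac1n\Tr[U\bar V\Lambda].
\]
For the second expectation, \eqref{eq:xi}, Lemma~\ref{l:self} and~\eqref{eq:mom} give
\[
-\E[g^+x^*U\Delta]\approx\E[g_S^2\,x^*UQ_Sx]\approx\tfrac1n\Tr[U\bar QA].
\]
By Lemma~\ref{l:stein}, we may replace $\Cov(\beta_S)$ by $\bar V$. Thus $n^{-1}\|\bar V(I+\Lambda)-\bar QA\|_1$ is small. Multiply by $Q$, and use Part II together with $\|A\|\le B^3$. It follows that $n^{-1}\|\bar V-V\|_1$ is small.

The lemma now follows from~\eqref{eq:fresh} and $|\sqrt v-\sqrt{v'}|\le|v-v'|^{1/2}$.\qed

\subsection{Proof of Lemma~\ref{l:couple}}
\paragraph{Part I: Construction.} Let $\mathcal K$ be the set of operators $A_{12}=\int\phi\,xx^*\de\nu$ with $|\phi|\le\sqrt{s_1s_2}$. It is convex and compact by~\eqref{eq:compact}. Put $A_{21}=A_{12}$ and $A_{jj}=A_j$. The block operator $(A_{jk})$ is positive semidefinite and trace class. Hence there is a Gaussian pair, independent of $w$, with means $b_j$ and covariances $V_{jk}=Q_jA_{jk}Q_k$.

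If $v_j'(x)>0$, set $Z_j=x^*(\theta_j-b_j)/\sqrt{v_j'}$. Otherwise let $Z_j$ be an independent standard normal variable. Then $\varrho_{12}=x^*V_{12}x/\sqrt{v_1'v_2'}$, with the value $0$ when the denominator vanishes.

Given $w$, the expectation $\E[g_1g_2\mid w]$ is a continuous function of $\varrho_{12}$. It is at most $\sqrt{s_1s_2}$ in absolute value. By dominated convergence, $A_{12}\mapsto n\E[g_1g_2xx^*]$ is a continuous map of $\mathcal K$ into itself. Schauder's theorem gives a fixed point, and at this point~\eqref{eq:couple} holds.

\paragraph{Part II: The identity.} Gaussian integration by parts gives $\E[g_jZ_k\mid w]=\varrho_{jk}\sqrt{v_j}\,\chi_j$. Also $\varrho_{jk}\sqrt{v_j'v_k'}=x^*V_{jk}x$. Let $e_{jk}$ denote the last term of~\eqref{eq:pair}. Then
\[
n\E[g_j\,x^*\theta_k]=-b_j^*\sP_jb_k+\Tr(\Lambda_jV_{jk})+ne_{jk},\qquad n\E[g_j\,x^*p_k]=\Tr(A_{jk}Q_k).
\]
Since $\Lambda_jQ_j=I-\sP_jQ_j$, we have $\Tr(\Lambda_jV_{jk})-\Tr(A_{jk}Q_k)=-\Tr(\sP_jV_{jk})$. Subtracting the two identities proves~\eqref{eq:pair}.\qed

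\subsection{Proof of Lemma~\ref{l:stable}}
We have $g_j=\ell_j'(y,t_j)$. Convexity gives
\begin{equation}\label{eq:mono}
(g_1-g_2)(t_1-t_2)\ge(\ell_1-\ell_2)(y,t_1)-(\ell_1-\ell_2)(y,t_2)\ge-2\delta .
\end{equation}
The second profile has $h_2=x^*\theta_2$ and $t_2=t_2'$. For the first, $\E|h_1-x^*\theta_1|\le\zeta$ and $\E|t_1-t_1'|\le B\zeta$.

Sum~\eqref{eq:pair} over $j,k$ with signs $(-1)^{j+k}$. If $\zeta=0$, this gives $\E(g_1-g_2)(t_1-t_2)=-\mathcal D$. Under~\eqref{eq:N}, we have $\chi_j\le B$ and $v_k'\le B^4$, so the same identity holds up to $B^C\zeta$. Both bounds on $\mathcal D$ follow from~\eqref{eq:mono}.

Finally, $\E(x^*(\theta_1-\theta_2))^2\le n\|\Sigma\|\mathcal D$. By~\eqref{eq:couple}, $\E\|p_1-p_2\|^2\le\mathcal D$, so $\E|x^*(p_1-p_2)|\le(\E\|x\|^2\,\mathcal D)^{1/2}$. These inequalities prove the last claim.\qed

\section{Proofs for Section~\ref{sec:main}}
\subsection{Proof of Proposition~\ref{p:well}}
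Consider the triples $(b,\Lambda,A)=(\int\phi_1x\,\de\nu,\int\phi_2xx^*\de\nu,\int\phi_3xx^*\de\nu)$ with $|\phi_1|\le B$, $0\le\phi_2\le B$ and $0\le\phi_3\le B^2$. They form a convex compact set by~\eqref{eq:compact}. Each triple defines a profile, through $Q=(I+\Lambda)^{-1}$ and $V=QAQ$. This profile defines a new triple in the same set. The resulting map is continuous by dominated convergence, so Schauder's theorem gives a solution.

For two solutions, Lemma~\ref{l:stable} with $\zeta=\delta=0$ gives $\theta_1=\theta_2$, $h_1=h_2$ and $t_1=t_2$. This proves uniqueness.

For two mollified losses, apply the same lemma with $\zeta=0$ and $\delta=B(\tau+\tau')$. Its bounds do not involve higher derivatives. Hence the Gaussian laws of $\theta$ are Cauchy in the quadratic Wasserstein distance, and the conditional laws of $h$ and $t$ are Cauchy in mean $W_1$ distance.\qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}
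\paragraph{Part I: Reduction.} We have $x^*x'=\tilde x^*U\tilde x'$, where $\tilde x=U^{-1/2}x$, $U=I+n\Sigma$ and $\|U\|\le1+B$. Also $\tilde x^*\tilde x'=\sk(x,x')$. By Lemma~\ref{l:four}, $\|x\|^2\le B(1+B)$ and $\epsilon\le(1+B)^4\varepsilon$. After replacing $B$ by a power of $B$, it suffices to prove the theorem with $\epsilon$ in place of $\varepsilon$, under the feature bounds in~\eqref{eq:N}. We first take a smooth loss and a Poisson sample.

\paragraph{Part II: Expectations.} Let $(h_1,t_1)$ be defined by the profile of Lemma~\ref{l:approx}. By Lemma~\ref{l:stein}, the law of $x^*\beta_S$ given $w$ is within a small $W_1$ distance of that of $h_1$.

By the Mecke formula, the expected training statistic is $\E\varphi(w,x^*\beta_{S+w})$. By~\eqref{eq:xi}, $x^*\beta_{S+w}$ differs by a small amount from $x^*\beta_S-\bar q\,\sg(y,x^*\beta_S,\bar q)$. This is a $1$-Lipschitz function of $x^*\beta_S$. So the expected training statistic is close to $\E\varphi(w,t_1)$.

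Lemmas~\ref{l:approx} and~\ref{l:stable} allow us to replace $(h_1,t_1)$ by $(h,t)$. This proves the Wasserstein bound and identifies both expectations.

\paragraph{Part III: Concentration.} Mollify $\varphi$ at scale $n^{-1/4}$. This changes it by at most $n^{-1/4}$ and gives $|\varphi''|\le Cn^{1/4}$. Both statistics have the form
\[
F(S)=\frac1n\int\varphi(w',x'^*\beta_S)\,\de\pi,\qquad \pi\in\{\nu,\nu_S\}.
\]
Put $u=n^{-1}\int\varphi'(w',x'^*\beta_S)\,x'\de\pi$. Then $\|u\|^2\lesssim1/n$ by~\eqref{eq:elem}. Taylor's formula and~\eqref{eq:move} give
\[
|D_wF|\lesssim|u^*\Delta|+n^{-3/4}+\frac{1+|x^*\beta_S|}n .
\]
The last term accounts for the new summand when $\pi=\nu_S$. By Lemma~\ref{l:add},
\[
\int(u^*\Delta)^2\de\nu\lesssim\|u\|^2+n\|u\|^2\,\E_w\eta^2\lesssim\frac1n+\E_w\eta^2 .
\]
Stationarity gives $\|\beta_S\|^2\lesssim n$, so $\E_x(x^*\beta_S)^2\lesssim1$. The Poincar\'e inequality now shows that $\Var F$ is small.

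\paragraph{Part IV: Fixed sample size and nonsmooth losses.} Let $S$ consist of the first $N\sim\mathrm{Poisson}(n)$ terms of the i.i.d.\ sequence. Put $m=|N-n|$, and let $\sM$ refer to the larger of the two samples. Their objectives differ by $m$ summands. Strong convexity and~\eqref{eq:elem} give $\|\hat\beta-\beta_S\|^2\lesssim m$.

The test predictions and the common training predictions therefore change on average by $\lesssim\sqrt{m/n}$. The $m$ extra training terms contribute $\lesssim n^{-1}\sqrt m\,(\|\hat\beta\|+\|\beta_S\|)\lesssim\sqrt{m/n}$. These errors are small because $\E m\le\sqrt n$.

For a Lipschitz loss, use a standard mollifier at scale $\tau\le1$. Then $\ell_\tau$ is smooth with constant $CB\tau^{-3}$. Inequality~\eqref{eq:mono} holds for subgradients, so the two minimizers satisfy $\|\hat\beta-\hat\beta_\tau\|^2\le2nB\tau$. By Lemma~\ref{l:stable}, the deterministic equivalents differ by at most $CB\sqrt\tau$. The total error is at most
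\[
C(B\log n)^C\big(\sqrt\tau+\tau^{-C}\epsilon^c\big).
\]
Choosing $\tau$ to be a small power of $1\wedge\epsilon$ completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:bulk}}\label{app:bulk}
We add a small population penalty, apply Theorem~\ref{thm:main}, and then remove the penalty. We may assume $\varepsilon\le1$. Below, $K$ depends only on $B,a,\gamma$.

\paragraph{Part I: The penalized problem.} For $\delta\in(0,1]$, use the penalty $\sP_\delta=I+\delta n\Sigma$. The change of features $x\mapsto\sP_\delta^{-1/2}x$ restores the penalty $I$, both in the estimator and in the population system. Since $\|(I+n\Sigma)\sP_\delta^{-1}\|\le1/\delta$, the new features satisfy~\eqref{eq:N} with constant $B/\delta$. By Lemma~\ref{l:four}, they have $\epsilon\le\varepsilon/\delta^4$. The proof of Theorem~\ref{thm:main} bounds the expected error of this problem by $K(\delta^{-1}\log n)^C\varepsilon^c$.

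It remains to show that removing the penalty changes each side by at most $K\delta$, except on an event of probability $Kn^{-1/2}$. The theorem then follows by taking $\delta$ to be a small power of $\varepsilon$.

\paragraph{Part II: A common description of the two sides.} Let $\kappa\in\{0,\delta\}$ index the penalty, with $\sP_0=I$.
\begin{itemize}
\item On the \emph{sample side}, condition on the data. Let $\theta_\kappa$ be the minimizer, viewed as a degenerate Gaussian vector. Let $\Ein$ average over the training points, with $t_\kappa=x_i^*\theta_\kappa$ and $g_\kappa=\ell'(y_i,t_\kappa)$.
\item On the \emph{population side}, couple the two solutions by Lemma~\ref{l:couple}, and put $\Ein=\E$.
\end{itemize}
For $\theta=\alpha_0\theta_0+\alpha_1\theta_\delta$, put $t_\theta=\alpha_0t_0+\alpha_1t_\delta$ and
\[
\|\theta\|_a^2=\E\Big[\|\theta\|_\Sigma^2+\frac an\|\theta\|^2\Big].
\]
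By stationarity on the sample side, and by~\eqref{eq:pair} on the population side,
\begin{equation}\label{eq:P1}
\Ein[g_\kappa t_\theta]=-\E\Big[\frac1n\theta_\kappa^*\theta+\kappa\,\theta_\kappa^*\Sigma\theta\Big].
\end{equation}
Let $\cc=1/(96B^2)$. Define three test functions $\varphi_1=|t|$, $\varphi_2=|t|\wedge1$ and $\varphi_3=\rho(y,t)/B$. We claim that, with $w$ independent of $\theta$ in the second expectation,
\begin{equation}\label{eq:P2}
\big|\Ein\varphi_j(w,t_\theta)-\E\varphi_j(w,x^*\theta)\big|\le\cc\qquad\text{whenever }\|\theta\|_a=1 .
\end{equation}
Put $\vartheta^2=n^{-1}\E\,x^*(\Sigma+\frac anI)^{-1}x$. In the original units this is $\df(a\lambda)/n$, so $\vartheta\le\cc/8$ by Assumption~\ref{a:stab}.(ii).

On the population side, $t_\theta=x^*\theta-x^*p$ with $p=\alpha_0p_0+\alpha_1p_\delta$. By~\eqref{eq:couple}, $n\E[p^*(\Sigma+\frac anI)p]\le\|\theta\|_a^2$. Cauchy--Schwarz gives $\E|x^*p|\le\vartheta$, which proves~\eqref{eq:P2}.

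On the sample side, let $Y$ be the supremum of the left side of~\eqref{eq:P2} over all fixed vectors with $\|\theta\|_a\le1$. Symmetrization and the contraction principle give $\E Y\le4\vartheta\le\cc/2$. The functions in this class have second moment at most one and are bounded by $U=\sqrt{nB}$. For such a class, $\Var Y\le C(1+U\,\E Y)/n$~\cite[Theorem~11.10]{BLM}. By Chebyshev's inequality, \eqref{eq:P2} holds with probability at least $1-Kn^{-1/2}$. We work on this event.

\paragraph{Part III: A dichotomy.} If $\|\theta\|_a=1$, then
\begin{equation}\label{eq:dich}
\frac an\,\E\|\theta\|^2\ge\cc^2\qquad\text{or}\qquad \Ein\varphi_j(w,t_\theta)\ge2\cc\ \text{ for }j=2,3 .
\end{equation}
Suppose the first inequality fails, and let $u$ be the projection of $\theta$ onto $\cH_a$. Then $\E\|\theta-u\|_\Sigma^2\le\cc^2$ and $\frac12\le\E\|u\|_\Sigma^2\le1$. Since $u$ is Gaussian, $\E\|u\|_\Sigma^4\le3(\E\|u\|_\Sigma^2)^2$.

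By Assumption~\ref{a:stab}.(ii) and the Paley--Zygmund inequality, $\P(|x^*u|\ge\frac12)\ge1/(12B)$. Hence $\E\varphi_2(w,x^*u)\ge4\cc$. By H\"older's inequality, $\E\|u\|_\Sigma\ge1/\sqrt6$. Assumption~\ref{a:stab}.(iii) then gives $\E\varphi_3(w,x^*u)\ge1/(\sqrt6B^2)\ge4\cc$. Replacing $u$ by $\theta$ costs at most $\cc$, and so does~\eqref{eq:P2}. This proves~\eqref{eq:dich}.

\paragraph{Part IV: Removing the penalty.} Convexity gives $\ell(y,0)\ge\ell(y,t_\kappa)-g_\kappa t_\kappa$. Combining this with~\eqref{eq:P1} and $\ell\ge\rho-B$, we obtain
\[
B\,\Ein\varphi_3(w,t_\kappa)+\frac1n\E\|\theta_\kappa\|^2\le2B .
\]
The function $\varphi_3$ is positively homogeneous. By~\eqref{eq:dich}, $\|\theta_\kappa\|_a\le R:=\sqrt{2aB}/\cc$ for both values of $\kappa$. By~\eqref{eq:P2} for $\varphi_1$, also $\Ein|t_\delta|\le2R$.

Now take $\theta=\theta_0-\theta_\delta$ and $r=\|\theta\|_a\le2R$. We may assume $r>0$. Subtracting the two instances of~\eqref{eq:P1} gives
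\begin{equation}\label{eq:remove}
\Ein[(g_0-g_\delta)t_\theta]+\frac1n\E\|\theta\|^2=\delta\,\E[\theta_\delta^*\Sigma\theta]\le\delta Rr .
\end{equation}
Both terms on the left are nonnegative. Apply~\eqref{eq:dich} to $\theta/r$. In the first case, the second term is at least $\cc^2r^2/a$.

In the second case, the event $\{|t_\delta|>2R/\cc\}$ has $\Ein$-probability at most $\cc$. Therefore
\[
\Ein\big[(|t_\theta|\wedge r)\,\mathbf 1\{|t_\delta|\le2R/\cc\}\big]\ge\cc r .
\]
When $|t_\delta|\le2R/\cc$, curvature gives $(g_0-g_\delta)t_\theta\ge\gamma_0(|t_\theta|\wedge r)^2$, where $\gamma_0=\gamma(2R/\cc+2R)$. By Jensen's inequality, the first term of~\eqref{eq:remove} is at least $\gamma_0\cc^2r^2$.

In both cases $r\le K\delta$. Finally, \eqref{eq:P2} gives $\E|x^*\theta|+\Ein|t_\theta|\le3r$. So the test and training statistics change by at most $K\delta$ on each side, as required.\qed

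\section{Proofs for Applications}\label{app:apps}
\subsection{Proof of Proposition~\ref{p:crit}}
We use the original units. Split $\sk=\sk_++\sk_-$ according to whether the eigenvalue exceeds $\omega\lambda$. For fixed $x$, apply the hypothesis to the upper part of $u=n^{-1}(\Sigma+\lambda I)^{-1}x$. This gives $\E_{x'}\sk_+(x,x')^4\le H(B/n)^2$.

For the lower part, $|\sk_-|\le B$ and $\E_{x'}\sk_-(x,x')^2\le\omega B/n$. The bound on $\varepsilon$ follows from $\sk^4\le8(\sk_+^4+\sk_-^4)$. The last claim holds because $\Sigma+\lambda I\preceq2\Sigma$ on $\cH_a$.\qed

\subsection{Proof of Proposition~\ref{p:scalar}}
Existence follows from Schauder's theorem as in Proposition~\ref{p:well}, with unknowns $b$, $\bar\chi=\E\,\partial_h\sg\in[0,B]$ and $\bar s=\E g^2\in[0,B^2]$.

We use the units of Section~\ref{sec:core}. There, $\E|x^*Ux-\Tr\Sigma U|\le(1+B)\zeta_0\|U\|$ for every $U$. Regard a solution of~\eqref{eq:scalar} as a profile with constant $q$ and $v$. Its image has the same mean. For every contraction $U$,
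\[
\tfrac1n\Tr[U(\Lambda-\bar\chi\,n\Sigma)]=\E\big[(\chi(w)-\bar\chi)(x^*Ux-\Tr\Sigma U)\big]\le B^C\zeta_0 .
\]
The same argument applies to $A-\bar s\,n\Sigma$. Put $Q^\circ=(I+\bar\chi\,n\Sigma)^{-1}$ and $V^\circ=\bar s\,Q^\circ n\Sigma\,Q^\circ$. By the resolvent identity, $\|Q-Q^\circ\|_1+\|V-V^\circ\|_1\le nB^C\zeta_0$.

The equations~\eqref{eq:scalar} say that $\Tr\Sigma Q^\circ=q$ and $\Tr\Sigma V^\circ=v$. By~\eqref{eq:fresh} and the definition of $\zeta_0\le2B$, the profile has defect at most $B^C\sqrt{\zeta_0}$. Lemma~\ref{l:stable} and Theorem~\ref{thm:main} complete the proof.\qed

\end{document}
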